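\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Sp}{{\mathcal S}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\one}{\mathbf{1}}

\DeclareMathOperator{\Hom}{Hom}
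\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\corank}{corank}

\begin{document}

\title[Characteristic varieties and difference equations]
{Characteristic varieties of binomial arrangements and difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the intersection lattice determines the first characteristic varieties of every complex line arrangement contained in three pencils, and of every hyperplane arrangement, in any dimension, whose equations involve at most two variables each. This includes all translated components and all isolated points, in every depth. The proof turns a twisted cohomology class into an invariant in a tensor product of three difference modules, and classifies the possibilities by difference Galois theory.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sec:intro}

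Let $\A$ be a central complex hyperplane arrangement and let $M(\A)$ be its complement in the associated projective space. The rank one local systems $\LL_\rho$ on $M(\A)$ are parametrized by the torus
$$\T(\A)=\Big\{\rho=(\rho_H)\in (\C^*)^{\A}\ \Big|\ \prod_{H}\rho_H=1\Big\}.$$
We write $h^1(\A,\rho)=\dim H^1(M(\A),\LL_\rho)$. The first characteristic varieties of $\A$ are the sets
$$\V_k(\A)=\{\rho\in\T(\A)\mid h^1(\A,\rho)\ge k\}.$$
They give the first Betti number of every finite abelian cover of $M(\A)$, in particular that of the Milnor fiber. A long-standing question asks whether they depend only on the intersection lattice $L(\A)$.

The components through the trivial character do, see \cite{CS}, \cite{LY}, \cite{FY}. The difficulty comes from the translated components, found by Suciu \cite{S} and Cohen \cite{C}, and from the isolated points. The former are produced by multiple fibers of pencils, see Dimca \cite{D}, and these fibers need not be part of the arrangement. For the latter, Artal's formula \cite{Ar} involves roots of unity which depend on the equations of the hyperplanes. The fundamental group itself is not determined by $L(\A)$, by Rybnikov's example \cite{Ry}.

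A positive answer is known for the line arrangements whose points of multiplicity at least three lie on two of the lines, where translated components do not occur \cite{NR}. More is known for the finitely many characters attached to the Milnor fiber. These were treated for graphic arrangements in \cite{MP} and for line arrangements with only double and triple points in \cite{PS}, see also \cite{MPP} for reflection arrangements. Recently Xie, Yu and Zheng \cite{XYZ} showed that, for non-concurrent lines, only those of order at most five can contribute.

\medskip

The {\it purpose} of this paper is to answer the question, for all characters, in the following two cases.

\noindent {\bf Case A}: $\A$ is a line arrangement in $\PP^2$ contained in the union of three pencils of lines.

\noindent {\bf Case B}: $\A$ is a {\it binomial arrangement} in $\C^\ell$, i.e.\ each hyperplane has an equation $x_i=0$ or $x_i=cx_j$, with $c\in\C^*$ arbitrary.

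Case A contains the triangular arrangements of Marchesi and Vall\`es \cite{MV}. It is rich enough to contain the recent counterexamples to the combinatorial invariance of the generic splitting type \cite{AAS}. Case B consists of the arrangements of gain graphs with gains in $\C^*$. It contains the graphic arrangements, all the subarrangements of the monomial reflection arrangements, and hence the examples with translated components in \cite{S} and \cite{C}. In neither case is there a bound on the multiplicities.

\medskip

Our main result says that if $\A$ is in Case A or in Case B, and $\A'$ is {\it any} complex arrangement with $L(\A')\simeq L(\A)$, then the induced isomorphism $\T(\A)\simeq\T(\A')$ carries $\V_k(\A)$ onto $\V_k(\A')$ for every $k$, see Theorems \ref{thmA} and \ref{thmB}. The first Betti numbers of all finite abelian covers are therefore combinatorial, see Corollary \ref{corM}. We do not settle the question for arbitrary arrangements.

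The realization space of such a lattice can have many components which are not Galois conjugate, see Remark \ref{rkcomp}. What we prove is that the incidences responsible for a cohomology class can be realized in only one way, up to deformation and Galois conjugation. This rests on Theorem \ref{thmshape}, which says that three pencils carrying a class of full support have one of three explicit shapes.

\medskip

In section 2 we write $h^1(\A,\rho)$ as the sum of two terms. One comes from the support of $\rho$, and the other is the corank of a Hermitian matrix.

Section 3 is about the Mellin transforms of rank one local systems on open subsets of $\C^*$. The framework is that of Loeser and Sabbah \cite{LS} and of Gabber and Loeser \cite{GL}. The method of finding the Tannakian group from one diagonal element is taken from Katz \cite{K1}, \cite{K2}.

In section 4 we treat Case A. In the last section we deduce Case B from it, by showing that a class involving four or more variables lives on a reflection arrangement of type $G(n,n,4)$.

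\section{Generalities on supports and split hyperplanes} \label{sec:two}

\subsection{Reduction to torsion characters} \label{sec:2.1}
Each $\V_k(\A)$ is a finite union of torsion translates of subtori, see \cite{A}, \cite{BW}. It is therefore the Zariski closure of its torsion points. Since $h^1(\A,1)=|\A|-1$, we may and do assume in all the proofs that $\rho$ {\it has finite order $m>1$}.

We recall that the diffeomorphism type of $M(\A)$, together with the meridians, is constant along a path of arrangements with constant lattice \cite{R}. Moreover, $h^1(\A,\rho)$ does not change if we replace $\A$ by a generic plane section, or $M(\A)$ by the complement of $\A$ in the affine space.

\begin{definition} \label{defsplit}
The {\it support} of $\rho$ is $\Sp=\{H\in\A\mid \rho_H\neq1\}$. A hyperplane $H\in\A\setminus\Sp$ is {\it split} if $\prod_{K\supset p}\rho_K=1$ for every codimension two flat $p\subset H$. We then denote by $\nu_H$ the number of these flats which lie on some hyperplane of $\Sp$. The {\it core} of $\rho$ is the arrangement formed by $\Sp$ and the split hyperplanes.
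\end{definition}

These notions depend only on $L(\A)$ and $\rho$. Note that if $H$ is split and $K\in\Sp$, then $H\cap K$ lies on a second hyperplane of $\Sp$.

In the rest of this section we pass to a generic plane section. Write $\rho_K=\exp(2\pi i e_K/m)$ with $0<e_K<m$ for $K\in\Sp$, and set $f=\prod_{K\in\Sp}\ell_K^{e_K}$, where $\ell_K=0$ is an equation for $K$. A line $H\notin\Sp$ is split exactly when $f|_H=g_H^m$ for a binary form $g_H$. Define a Hermitian matrix $Q$, indexed by the split lines, by
\begin{equation} \label{eqQ}
Q_{HH}=1-\nu_H,\qquad
Q_{HK}=\begin{cases} 0 & \text{if } f(H\cap K)=0,\\
(g_H/g_K)(H\cap K) & \text{otherwise.}\end{cases}
\end{equation}
Its non-zero entries off the diagonal are $m$-th roots of unity. The next result is a version of Artal's formula \cite{Ar}. We include a proof.

\begin{prop} \label{propQ}
One has $h^1(\A,\rho)=h^1(\Sp,\rho)+\corank Q$.
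\end{prop}

\proof
Let $X$ be the blow-up of $\PP^2$ at all the singular points $p$ of $\Sp$, with exceptional curves $E_p$. Let $\pi:Y\to X$ be the normalization of $X$ in the cyclic cover $z^m=f$. The branch divisor has normal crossings, so $Y$ has quotient singularities and is a rational homology manifold. For any curve $Z\subset Y$, duality gives an exact sequence
\begin{equation} \label{eqGys}
0\to H^1(Y,\C)\to H^1(Y\setminus Z,\C)\to \bigoplus_{C\subset Z}\C\cdot[C]\to H^2(Y,\C),
\end{equation}
the sum being over the irreducible components of $Z$. Take for $Y\setminus Z$ the preimage of $M(\Sp)$ or of $M(\A)$. The twisted cohomology is then an eigenspace of $H^1(Y\setminus Z,\C)$, for a faithful character $\chi$ of the deck group.

Only the components with trivial stabilizer contribute to the $\chi$-part of the third term. There are none over a line of $\Sp$. There are none over $E_p$ either, because $E_p$ meets the branch divisor. Hence
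\begin{equation} \label{eqpure}
H^1(M(\Sp),\LL_\rho)=H^1(Y,\C)_\chi .
\end{equation}
Over a line $H\notin\Sp$ such components exist exactly when $H$ is split. They are then $m$ disjoint copies $z=\zeta g_H$ of the strict transform of $H$, which has self-intersection $1-\nu_H$, and they give one eigenvector. Up to the factor $m$ and complex conjugation, $Q$ is the Hermitian intersection matrix of these eigenvectors. They are orthogonal to the pull-back of an ample class on $X$. By the Hodge index theorem, a linear combination of them vanishes in $H^2(Y,\C)$ if and only if it lies in the kernel of this matrix.
\endproof

\begin{cor} \label{corGal}
The numbers $h^1(\A,\rho)$, $h^1(\Sp,\rho)$ and $\corank Q$ do not change if we apply an automorphism $\sigma\in\Aut(\C)$ to the equations of $\A$, keeping $\rho$ fixed.
\end{cor}

\proof
The cyclic cover of $M(\A)$ defined by $\rho$ has first Betti number $\sum_{j=0}^{m-1}h^1(\A,\rho^j)$, and conjugate varieties have the same Betti numbers. The twisted chain complex is defined over a cyclotomic field, so $h^1(\A,\rho^j)=h^1(\A,\rho)$ when $j$ is prime to $m$. The claim for $h^1(\A,\rho)$ follows by induction on $m$. It applies to $\Sp$ as well, and Proposition \ref{propQ} gives the rest.
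\endproof

The following result is needed only in section 5. Its proof uses the class $\eta\cup\bar\eta$ as in \cite{XYZ}. The two identities are those satisfied by the base points of a multinet \cite{FY}.

\begin{prop} \label{propw}
If $h^1(\Sp,\rho)\ne0$, then there are a class $\eta\in H^1(M(\Sp),\LL_\rho)$ and real numbers $w_p\geq0$, indexed by the codimension two flats of $\Sp$, such that
$$\sum_{p\subset K}w_p=1\ \text{ for all } K\in\Sp,\qquad \sum_p w_p^2=1 .$$
Moreover, if $w_p>0$, then $\eta$ is non-zero on the complement of $\Sp$ in a small ball centered at a generic point of $p$. In particular $p$ then has multiplicity at least three.
\end{prop}

\proof
Use \eqref{eqpure} to choose $\eta\ne0$ of Hodge type $(1,0)$ or $(0,1)$. Let $\omega$ be the holomorphic one of $\eta$, $\bar\eta$. The class of $i\omega\wedge\bar\omega$ is invariant under the deck group. Hence it is the pull-back of a class $N=ah-\sum a_pE_p\in H^2(X,\R)$, where $h$ is the class of a line, and $N^2=0$.

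For a curve $C\subset X$ one has $N\cdot C\ge0$, with equality exactly when $\omega$ restricts to zero on $\pi^{-1}(C)$. So $a>0$ and $a_p\geq0$. Also $N\cdot C=0$ when $C$ is the strict transform of a line of $\Sp$, since $\pi^{-1}(C)$ is then fixed pointwise by a deck transformation which does not fix $\omega$. Thus the numbers $w_p=a_p/a$ satisfy the two identities.

If $a_p>0$, then $\eta$ is non-zero on the preimage in $Y$ of a ball centered at $p$. This preimage is normal, so $\eta$ remains non-zero after deleting a curve. Finally, the local twisted cohomology at a double point of $\Sp$ is zero.
\endproof

\section{Difference modules and their Galois groups} \label{sec:three}

\subsection{Local invariants} \label{sec:3.1}
For an integer $k\ge1$, a {\it $k$-module} is a finite dimensional $\C(s)$-vector space $V$ with an additive bijection $\phi$ such that $\phi(r(s)v)=r(s+k)\phi(v)$. Taking powers of $\phi$, we may regard $V$ as an $N$-module for any multiple $N$ of $k$. The $k$-modules form a neutral Tannakian category over $\C$, so $V$ has a Galois group $G$. For $N$ sufficiently divisible, the Galois group of $V$ as an $N$-module is the identity component $G^0$, see \cite{PuS}, Section 1.2. We use two further invariants.

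\medskip

\noindent (a) {\it The spectrum.} Suppose that $\phi$ maps onto itself a lattice over the local ring at $s=\infty$. Then $\phi$ acts linearly on the fiber of this lattice, and we call the multiset of its eigenvalues the spectrum of $V$. By the Jordan--H\"older theorem it does not depend on the lattice. It is compatible with subquotients, duals and tensor products.

\medskip

\noindent (b) {\it The cocharacters $\lambda_x$.} A basis of $V$ spans a lattice $\Lambda_y$ over the local ring at each $y\in\C$, and $\phi(\Lambda_y)=\Lambda_{y-k}$ for all but finitely many $y$. For $x\in\C$, the two lattices
$$\Lambda_x^{+}=\phi^{n}(\Lambda_{x+nk}),\qquad \Lambda_x^{-}=\phi^{-n}(\Lambda_{x-nk})\qquad (n\gg0)$$
are therefore independent of $n$ and of the basis. They are functorial and compatible with tensor products, and they do not change when $k$ is replaced by a multiple.

Filter the fiber of $\Lambda_x^+$ by the images of the submodules $\Lambda_x^+\cap(s-x)^i\Lambda_x^-$. Assume that $V$ is semisimple. Then the Tannakian category it generates is semisimple, and the associated graded space is a graded fiber functor on this category. We obtain a cocharacter $\lambda_x:\C^*\to G^0$, well defined up to conjugation. Its weights on any object give the relative position of the two lattices.

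\subsection{The modules $V(F)$} \label{sec:3.2}
Let $A\subset\C^*$ be a set with $n\geq1$ elements and consider the multivalued function
\begin{equation} \label{eqF}
F(t)=t^\alpha\prod_{a\in A}(t-a)^{\gamma_a},\qquad \alpha\in\Q,\quad \gamma_a\in\Q\setminus\Z .
\end{equation}
Set $P=\prod_a(t-a)$. Then $M(F)=\C[t^{\pm1},P^{-1}]\cdot F$ is a simple holonomic $D$-module on $\C^*$, which depends only on the exponents modulo $\Z$. Put $s=-t\partial_t$. The {\it Mellin transform}
$$V(F)=\C(s)\otimes_{\C[s]}M(F)$$
is a $1$-module, with $\phi$ given by multiplication by $t$, see \cite{LS}.

The annihilator of $F$ is generated by $P\cdot(t\partial_t-tF'/F)$. Hence the elements $e_j=t^jF$ with $0\le j<n$ form a basis of $V(F)$, and
\begin{equation} \label{eqrec}
\sum_{j=0}^n c_j(s)e_j=0,\qquad c_j(s)=p_j(s+j+\alpha)+r_j,
\end{equation}
where $P=\sum p_jt^j$ and $\sum r_jt^j=R(t):=tP\sum_a\gamma_a/(t-a)$. In particular the spectrum of $V(F)$ is $A$. Passing to the adjoint operator gives $V(F)^\vee\simeq V(F^\dagger)$, where $F^\dagger(t)=F(1/t)^{-1}$. Rescaling $t$ tensors $V(F)$ by a rank one module on which $\phi$ is a constant.

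We call $F$ {\it primitive} if no rotation $t\mapsto\zeta t$ with $\zeta\ne1$ preserves the set $A$ together with the exponents $\gamma_a$ modulo $\Z$.

\begin{lem} \label{lemV}
Set $\beta=\alpha+n+\sum_a\gamma_a$, $X=-\alpha+\Z$ and $Y=-\beta+\Z$.

\noindent (i) The module $V(F)$ is simple and determines $M(F)$. If $F$ is primitive, then $V(F)$ is an irreducible representation of $G^0$.

\noindent (ii) With a suitable sign convention, the weights of $\lambda_x$ on $V(F)$ are
\begin{equation} \label{eqtypes}
(1,0,\dots,0),\qquad (0,\dots,0,-1),\qquad (1,0,\dots,0,-1)
\end{equation}
for $x\in X\setminus Y$, $x\in Y\setminus X$ and $x\in X\cap Y$ respectively. They are all zero for $x\notin X\cup Y$.
\end{lem}

\proof
(i) The $\C[s]$-torsion of $M(F)$ is a proper submodule, so it is zero. Every non-zero $D$-submodule of $V(F)$ meets $M(F)$, and hence contains it. This gives the first claim.

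In the same way, $V(F)$ is a simple $N$-module as soon as $M(F)$ is simple over $\C[t^{\pm N}]\langle s\rangle$, i.e.\ as soon as its direct image under $t\mapsto t^N$ is simple. If $F$ is primitive, this direct image is generically irreducible, by Mackey's criterion. It has no submodule or quotient with finite support, since $M(F)$ has none and the map is finite \'etale. Hence it is simple for every $N$.

(ii) The lattices $\Lambda_y$ and $\phi(\Lambda_{y+1})$ are spanned by $e_0,\dots,e_{n-1}$ and by $e_1,\dots,e_n$. In \eqref{eqrec} one has $c_0=p_0(s+\alpha)$ and $c_n=s+\beta$. So the two lattices coincide for $y\ne-\alpha,-\beta$. If $X\ne Y$, then at each of these two points one lattice has colength one in the other, in opposite directions. This proves the claim in this case.

If $X=Y$, change one $\gamma_a$ by an integer so that $\alpha=\beta$, and put $y=-\alpha$. Then $\sum_jc_j(y)t^j=tP\sum_a(\gamma_a+1)/(t-a)\ne0$, so $c_j(y)\ne0$ for some $j$ with $0<j<n$. Eliminate this $e_j$ using \eqref{eqrec}. Besides the remaining middle vectors, the first lattice is spanned by $e_0,(s-y)e_n$ and the second by $(s-y)e_0,e_n$.
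\endproof

We recall a theorem of Kostant, see \cite{K1}, Theorems 1.1 and 1.2. Let $\g\subset\fsl_n$ be an irreducible semisimple Lie algebra. If $\g$ contains $\mathrm{diag}(n-1,-1,\dots,-1)$, then $\g=\fsl_n$. If $\g$ contains $\mathrm{diag}(1,0,\dots,0,-1)$, then $\g$ is $\fsl_n$, $\fsp_n$ or $\fso_n$. By Lemma \ref{lemV}, this applies to the derived Lie algebra of the Galois group of $V(F)$, whenever $F$ is primitive and $n\geq2$. The orthogonal case is very special.

\begin{prop} \label{proporth}
Let $F$ be primitive, with $n\ge3$ and $\g=\fso_n$. Then, after rescaling $t$, one has $A=A^{-1}$ and $\pm1\in A$, and the Galois group is contained in $O_n$ but not in $SO_n$. In particular $n$ is even.
\end{prop}

\proof
The Galois group normalizes $\fso_n$, so it consists of orthogonal similitudes and $\Sym^2V(F)$ contains a rank one module $L$. The weights of a cocharacter by similitudes are symmetric about their mean. Since $n\geq3$, Lemma \ref{lemV} gives $X=Y$, i.e.\ $\sum\gamma_a\in\Z$, and shows that all the $\lambda_x$ are trivial on $L$. Write $\phi(e)=r(s)e$ for a basis $e$ of $L$. The orders of $r$ add up to zero on each coset of $\Z$, so $r$ becomes constant after a change of basis. After rescaling $t$, the module $L$ is trivial.

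Now $V(F)\simeq V(F^\dagger)$, hence $A=A^{-1}$ and $\gamma_a+\gamma_{1/a}\in\Z$. If $a=\pm1$ belongs to $A$, then $\gamma_a\in\frac12+\Z$. As $\sum\gamma_a\in\Z$, the set $A$ contains both of $\pm1$ or neither. In the first case the spectrum of $\det V(F)$ is $\prod_a a=-1$, and we are done.

It remains to exclude the second case. There $n=2d$, the polynomial $P$ is palindromic, and we can choose the exponents so that $\gamma_a+\gamma_{1/a}=-1$. This gives $t^nR(1/t)-R(t)=tP'-dP$. In other words, the polynomials $b_j=c_{d+j}$ satisfy $b_{-j}(s)=b_j(s-j)$. Set $v=e_d$, so that $\sum_{|j|\le d}b_j\phi^jv=0$, and consider
$$\Omega=\sum_{j=1}^d\sum_{i=1}^j\phi^{-i}(b_j\, v\wedge\phi^jv)\in{\textstyle\bigwedge^2}V(F).$$
The terms of this sum are multiples of distinct basis vectors and $b_d\ne0$, so $\Omega\ne0$. Moreover
$$\phi(\Omega)-\Omega=\sum_{j=1}^d v\wedge(b_j\phi^jv+b_{-j}\phi^{-j}v)=0 .$$
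Thus the simple module $V(F)$ has both a symmetric and an alternating self-duality, which contradicts Schur's lemma.
\endproof

We come to the key result. We write $\mu_k$ for the group of $k$-th roots of unity, and $A^k=\{a^k\mid a\in A\}$.

\begin{thm} \label{thmshape}
Let $F_1,F_2,F_3$ be functions of the form \eqref{eqF}, with non-empty sets $A_1,A_2,A_3$. Suppose that $V(F_1)\otimes V(F_2)\otimes V(F_3)$ has a non-zero vector fixed by $\phi$. Then, after renumbering the sets $A_i$ and multiplying them by constants with product $1$, one of the following holds.

\noindent (I) One has $cA_1=A_2^{-1}$ for every $c\in A_3$, and $|A_3|$ equals $|A_1|$ or $|A_1|/2$.

\noindent (II) For some $k$, the sets $A_i$ are $\mu_k$-stable and $A_1^k=A_2^k=A_3^k=\{a_1,a_2,a_3\}$, where the $a_i$ are distinct and $a_1a_2a_3=1$.

\noindent (III) For some $k$, the sets $A_i$ are $\mu_k$-stable and, for some $u\neq\pm1$,
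$$A_1^k=\{\pm1,\pm u\},\qquad A_2^k=\{\pm1,\pm u^{-1}\},\qquad A_3^k=\{\pm1,u,u^{-1}\}.$$
\end{thm}

\proof
Let $\mu_{k_i}$ be the group of rotations preserving $A_i$ and its exponents modulo $\Z$, and set $d_i=|A_i|/k_i$. We may write $F_i(t)=\bar F_i(z)$, with $z=t^{k_i}$ and $\bar F_i$ primitive. As a $k_i$-module, $V(F_i)$ is the direct sum of the modules $V(z^{j/k_i}\bar F_i)$ for $0\le j<k_i$, in which $s$ is replaced by $s/k_i$. Let $k$ be the least common multiple of the $k_i$. For a suitable choice of summands $W_i$, the $k$-module $W_1\otimes W_2\otimes W_3$ has a non-zero invariant.

Let $G$ be the Galois group of the $k$-module $W_1\oplus W_2\oplus W_3$. Each $W_i$ is an irreducible representation of $G^0$, of dimension $d_i$. Its spectrum as a $k_i$-module is $A_i^{k_i}$. The weights of $\lambda_x$ on $W_i$ are given by \eqref{eqtypes}, for two cosets $X_i,Y_i$ of $k_i\Z$. The difference between the largest and the smallest weight is a function $\delta_i(x)$, and
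\begin{equation} \label{eqspread}
\delta_i=\one_{X_i}+\one_{Y_i},\qquad \sum_{x\in\C/k\Z}\delta_i(x)=2k/k_i\qquad\text{if } d_i\ge2 .
\end{equation}
If $d_i=1$, then $X_i\ne Y_i$ and the only weight is $\one_{X_i}(x)-\one_{Y_i}(x)$. Note that if two of the $d_i$ equal $1$, then so does the third.

\medskip

\noindent Case 1 ($d_1=d_2=d_3=1$). Here $\sum_i\one_{X_i}=\sum_i\one_{Y_i}$. Hence each $k_i$ divides the least common multiple of the other two. Let $k_3$ be the smallest, and note that $X_3\subset Y_1\cup Y_2$. If $X_3$ lies in one $Y_j$, then $k_j=k_3$, so all the $k_i$ are equal. Otherwise $X_3$ is the union of two proper subcosets, both necessarily of index two. Then $k_1$ and $k_2$ divide $2k_3$ but not $k_3$, so $k_1=k_2=2k_3$.

In both situations $A_1$ and $A_2$ are cosets of $\mu_k$, and the spectra give $(abc)^k=1$ for all $(a,b,c)\in A_1\times A_2\times A_3$. This is (I).

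\medskip

\noindent Case 2 ($d_3=1$ and $d_1,d_2\ge2$). Here $W_2^\vee\simeq W_1\otimes W_3$. So $\delta_1=\delta_2$, and $k_1=k_2$ by \eqref{eqspread}. The weight of $\lambda_x$ on $W_3$ is determined by its weights on $W_1$ and $W_2$. It is therefore $k_1$-periodic, so $k_3$ divides $k_1$. It also vanishes outside $X_1\cup Y_1$, so the disjoint cosets $X_3,Y_3$ lie in $X_1\cup Y_1$ and $k_3\geq k_1$. Hence all the $k_i$ equal $k$.

For $x\in X_3$, two of the lists \eqref{eqtypes} differ by a non-zero constant, which forces $d_1=2$. The spectra give $c^kA_1^k=A_2^{-k}$ for $c\in A_3$. This is again (I).

\medskip

From now on all $d_i\ge2$. Let $\g$ be the derived Lie algebra of $G$, and let $\g_i$ be its image in $\fsl(W_i)$. By Kostant's theorem and Proposition \ref{proporth}, $\g_i$ is special linear, symplectic, or orthogonal of even degree. It is simple unless it is $\fso_4$. Since an invariant exists, each simple ideal of $\g$ acts non-trivially on at least two of the $W_i$.

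\medskip

\noindent Case 3 (all the $\g_i$ are simple). Then $\g$ is simple. Suppose that two of the $\g$-modules $W_i$, $W_j$ are neither isomorphic nor dual. This leaves only $\g=\fso_6$ or $\g=\fso_8$, with $W_i$ the vector representation and $W_j$ a half-spin representation. For $x\in X_i$, the cocharacter $\lambda_x$ then has two distinct weights on $W_j$, each of multiplicity at least two. This contradicts \eqref{eqtypes}.

So the three modules are isomorphic up to duality. In the symplectic and orthogonal cases, the central element $-1$ excludes an invariant. In the case of $\fsl_d$, the center of $SL_d$ shows that $d=3$ and that the three $\g$-modules are isomorphic. By \eqref{eqspread}, all the $k_i$ equal $k$. We have $W_i\simeq W_1\otimes L_i$ for $i=2,3$, with $L_i$ of rank one, and $\det W_1\otimes L_2\otimes L_3$ is trivial. The spectra give (II).

\medskip

\noindent Case 4 ($\g_3=\fso_4$). Every simple ideal of $\g$ is now $\fsl_2$. The element $-1\in SL_2$ shows that it acts non-trivially on exactly two of the $W_i$. Hence $(d_1,d_2,d_3)$ is $(4,4,4)$ or $(2,2,4)$. If $d_i=4$, then $X_i=Y_i$. For $x\in X_i$, the derivative of $\lambda_x$ projects to a conjugate of $\mathrm{diag}(\frac12,-\frac12)$ in each of the two ideals of $\g_i$. For other $x$ it projects to zero.

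Consider $(4,4,4)$. Any two of the $W_i$ share an ideal, so the three cosets $X_i$ coincide and all the $k_i$ equal $k$. Each ideal is determined by the pair of modules on which it acts, so it is $G$-stable. But by Proposition \ref{proporth} some element of $G$ exchanges the two ideals of $\g_3$, a contradiction.

Consider finally $(2,2,4)$. Then $\delta_1=\delta_2=\one_{X_3}$, so $k=k_1=k_2=2k_3$. Moreover $W_3^\vee\simeq W_1\otimes W_2$. By Proposition \ref{proporth} we may assume that $A_3^{k_3}=\{\pm1,u,u^{-1}\}$. Writing $A_1^k=\{a_1,a_2\}$ and $A_2^k=\{b_1,b_2\}$, we get an equality of multisets
$$\{a_ib_j\}=\{1,1,u^2,u^{-2}\}.$$
After renumbering, $a_1b_1=a_2b_2=1$ and $a_2/a_1=u^2$. Multiply $A_1$ and $A_2$ by inverse constants so that $a_1=1$. We obtain (III), for the integer $k_3$.
\endproof

\section{Line arrangements contained in three pencils} \label{sec:four}

We use an isomorphism of intersection lattices to identify the corresponding character tori.

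\begin{thm} \label{thmA}
Let $\A$ be a line arrangement in $\PP^2$ contained in three pencils, and let $\A'$ be a line arrangement with $L(\A')\simeq L(\A)$. Then $h^1(\A,\rho)=h^1(\A',\rho)$ for all $\rho\in\T(\A)$.
\end{thm}

The proof requires some preparation.

\subsection{Coordinates} \label{sec:4.2}
Let $P_1,P_2,P_3$ be the centers of the pencils, which we take distinct. There are distinct points $P_i'$ such that a line of $\A$ contains $P_i$ if and only if the corresponding line of $\A'$ contains $P_i'$. Indeed, the lattice provides $P'_i$ when at least two lines pass through $P_i$. Otherwise we take a generic point of the appropriate line, or of the plane.

Suppose that the $P_i$ lie on a line $L$, which we put at infinity. The other lines of $\A$ can be written $x=a$, $y=b$, $x+y=-c$, and three of them meet when $a+b+c=0$.

If $L\in\A$, then $\A'$ has the same form. The parameters giving the prescribed lattice form a Zariski open subset of a vector space, which is connected. So Theorem \ref{thmA} holds in this case.

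If $L\notin\A$, consider for small $\epsilon\ne0$ the lines
$$1+\epsilon x=e^{\epsilon a},\qquad 1-\epsilon y=e^{-\epsilon b},\qquad 1-\epsilon y=e^{\epsilon c}(1+\epsilon x).$$
They tend to the given lines as $\epsilon\to0$, they have the same lattice, and the centers of their three pencils are not collinear.

We may thus assume that the centers are the three coordinate points, both for $\A$ and for $\A'$. Set $u_1=x/y$, $u_2=z/x$ and $u_3=y/z$, so that $u_1u_2u_3=1$. Each line is then either a {\it side} of the triangle $xyz=0$, or is given by $u_i=a$ with $a\in\C^*$. Let $A_i$ be the set of the values $a$ for which the line $u_i=a$ belongs to the support $\Sp$, and let $B_i$ be the set of those for which it is a split line.

\begin{prop} \label{propinv}
If $h^1(\Sp,\rho)\ne0$ and the three sets $A_i$ are non-empty, then they satisfy (I), (II) or (III) of Theorem \ref{thmshape}.
\end{prop}

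\proof
Outside the triangle, the cohomology of $\LL_\rho$ is computed by the de Rham complex twisted by $F_1(u_1)F_2(u_2)F_3(u_3)$, for suitable functions $F_i$ of the form \eqref{eqF} with sets $A_i$. As in \cite{D}, Section 4, we use the Leray spectral sequence of a pencil, here $t=u_1u_2=1/u_3$.

Let $U\subset\C^*$ be a small Zariski open set, over which $t$ is a locally trivial fibration. Restriction to $t^{-1}(U)$ is injective on $H^1$. The generic fiber crosses a line of $\Sp$ transversally at a smooth point of the arrangement, so $R^0t_*\LL_\rho=0$ on $U$. Hence $R^1t_*\LL_\rho$ has a non-zero section on $U$.

The first relative de Rham cohomology of $M(F_1)\boxtimes M(F_2)$ for the map $t$ is the cokernel of $u_1\partial_{u_1}-u_2\partial_{u_2}$. This is the holonomic module
$$M_{12}=M(F_1)\otimes_{\C[s]}M(F_2).$$
The Gauss--Manin connection is regular, so our section is an algebraic horizontal section of $M_{12}\cdot F_3(1/t)$ over $U$. It gives an embedding $M(F_3^\dagger)|_U\to M_{12}|_U$. Therefore $M(F_3^\dagger)$ is a composition factor of $M_{12}$, and $V(F_3)^\vee$ is a composition factor of $V(F_1)\otimes V(F_2)$. This tensor product of simple modules is semisimple. Thus Theorem \ref{thmshape} applies.
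\endproof

\subsection{The group of a set of triples} \label{sec:4.4}
Let $C_1,C_2,C_3\subset\C^*$ be finite sets, and let $\Theta\subset C_1\times C_2\times C_3$ be a set of triples with product $1$. Let $G(\Theta)$ be the abelian group with generators $[a]_i$ for $a\in C_i$, and relations
$$[a]_1+[b]_2+[c]_3=0\quad\text{for }(a,b,c)\in\Theta .$$
A {\it realization} of $\Theta$ is a homomorphism $G(\Theta)\to\C^*$ which, for each $i$, takes distinct values on the generators $[a]_i$. The tautological realization is $[a]_i\mapsto a$. We call the elements $[a]_i-[a']_i$ {\it differences}, and we say that $\Theta$ is {\it tight} if every torsion element of $G(\Theta)$ is a difference.

\begin{lem} \label{lemtight}
Let $\Theta$ be tight and let $\varphi,\varphi'$ be two realizations. Then there is $\sigma\in\Aut(\C)$ such that $\sigma\circ\varphi$ and $\varphi'$ are joined by a path of realizations. If $\Theta$ is the set of all the triples with product $1$ for both $\varphi$ and $\varphi'$, the same can be required along the path.
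\end{lem}

\proof
Both homomorphisms are injective on the torsion subgroup. So this subgroup is cyclic, and $\sigma\circ\varphi$ agrees with $\varphi'$ on it for some $\sigma$. The two points then lie in the same component of $\Hom(G(\Theta),\C^*)$, which is a translated torus. The required conditions define a non-empty Zariski open subset of this component, and such a subset is path connected.
\endproof

\begin{lem} \label{lemmatch}
Let $C_i=A_i\sqcup B_i$, and suppose that $cA_i=A_j^{-1}$ whenever $c\in B_l$ and $\{i,j,l\}=\{1,2,3\}$. Let $\Theta$ be the set of the triples with product $1$ having exactly one entry in the sets $B_l$. Then $\Theta$ is tight.
\end{lem}

\proof
Generators which occur in no relation give free summands, and we discard them. Let $I$ be the set of indices $l$ with $B_l\ne\emptyset$. We may assume that $I$ is $\{3\}$, $\{2,3\}$ or $\{1,2,3\}$.

For $c\in B_l$, the relations say that $[A_i]_i+[c]_l=-[A_j]_j$ as subsets of $G(\Theta)$. Let $\Delta$ be the subgroup generated by the elements $[c]_l-[c']_l$ with $c,c'\in B_l$, $l\in I$. It preserves the finite set $[A_1]_1$. Hence $\Delta$ is finite and consists of differences. The tautological realization identifies it with some $\mu_k$.

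The quotient $G(\Theta)/\Delta$ has one generator for each $\mu_k$-orbit in the sets $A_i$, and one generator $c_l$ for each $l\in I$. We use the relations containing $c_3$ to eliminate $A_2$, and those containing $c_2$ to eliminate $A_3$. If $|I|\le2$, no relation is left and the quotient is free.

If $|I|=3$, replace the generator $c_1$ by $\kappa=c_1-c_2-c_3$. The remaining relations are $\bar a+\iota(\bar a)=\kappa$ for $\bar a\in A_1/\mu_k$, where $\iota$ is an involution of the form $a\mapsto\mathrm{const}/a$. Such an involution has at most two fixed points in $\C^*/\mu_k$. If at most one of them lies in $A_1/\mu_k$, the quotient is free. If two orbits $\bar a,\bar a'$ are fixed, its torsion subgroup has order two and is generated by $\bar a-\bar a'$. The torsion subgroup of $G(\Theta)$ is then $\Delta\cup([a]_1-[a']_1+\Delta)$, and it consists of differences.
\endproof

\begin{lem} \label{lemshape}
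If $A_1,A_2,A_3$ satisfy (I), (II) or (III), then the set $T$ of all the triples in $A_1\times A_2\times A_3$ with product $1$ is tight.
\end{lem}

\proof
Case (I) is Lemma \ref{lemmatch}, with $A_3$ playing the role of $B_3$.

In the other two cases we first reduce to $k=1$. Let $\bar T$ be the set of triples for the sets $A_i^k$. Suppose that $a\in A_1$ and $b\in A_2$ lie over a triple of $\bar T$, and let $\zeta\in\mu_k$. The pairs $(\zeta a,b)$ and $(a,\zeta b)$ are completed by the same element of $A_3$. Hence
$$[\zeta a]_1-[a]_1=[\zeta b]_2-[b]_2,$$
and similarly for the other pairs of indices. The triples of $\bar T$ connect all the elements of the three sets $A_i^k$, so this difference depends only on $\zeta$. We get a homomorphism $\mu_k\to G(T)$ with cokernel $G(\bar T)$, and every element lying over a difference is a difference. It is therefore enough to treat $k=1$.

In case (II), $T$ contains the six permutations of $(a_1,a_2,a_3)$. The corresponding relations define a free abelian group of rank four. A basis consists of the elements $\xi_j=[a_j]_1$ and of the common value of $[a_j]_2-[a_j]_1$. The only other possible triples are $(a_j,a_j,a_j)$, and there are none, one or three of them. One such triple adds a relation like $2\xi_1=\xi_2+\xi_3$, and the group remains free. With all three, the torsion subgroup is $\{0,\pm(\xi_1-\xi_2)\}$.

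In case (III), if $u^2=-1$, then all the sets equal $\mu_4$ and we are in case (I). Otherwise $T$ has twelve elements. The eight triples with last entry $\pm1$ form a tight set by Lemma \ref{lemmatch}. They show that, in the first two sets, changing the sign of an element adds to its generator a fixed element of order two. The other triples are
$$(1,u^{-1},u),\quad(-1,-u^{-1},u),\quad(u,1,u^{-1}),\quad(-u,-1,u^{-1}).$$
The first two therefore give the same relation, which just expresses $[u]_3$ in terms of the other generators. The last two do the same for $[u^{-1}]_3$. So $T$ is tight.
\endproof

\proof (of Theorem \ref{thmA}).
We compare the two terms in Proposition \ref{propQ} for $\A$ and $\A'$.

Consider first $h^1(\Sp,\rho)$ and $h^1(\Sp',\rho)$. If both vanish there is nothing to prove, so by symmetry let $h^1(\Sp,\rho)\ne0$. Let $T$ be the set of all the triples in $A_1\times A_2\times A_3$ with product $1$. If some $A_i$ is empty, then $T$ is empty, hence tight. Otherwise $T$ is tight by Proposition \ref{propinv} and Lemma \ref{lemshape}. The lattice of $\Sp$ is determined by $T$ and by the sides which belong to $\Sp$. By Lemma \ref{lemtight}, a conjugate of $\Sp$ is joined to $\Sp'$ by a path with constant lattice. Corollary \ref{corGal} gives $h^1(\Sp,\rho)=h^1(\Sp',\rho)$.

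Consider now the matrices $Q$ and $Q'$. A split line $u_l=c$ meets each line $u_i=a$ with $a\in A_i$, $i\neq l$, at a point of a second line of $\Sp$. This second line must belong to the third pencil. Hence the sets $A_i,B_i$ satisfy the hypothesis of Lemma \ref{lemmatch}, and the cores in $\A$ and $\A'$ give two realizations of the tight set $\Theta$. By Lemma \ref{lemtight} and Corollary \ref{corGal}, we may assume that they are joined by a path of realizations. We keep the sides fixed.

The lattice may change along this path. However, each split line cuts out a constant partition of $\Sp$, so it remains split, with the same $\nu_H$. Whether two split lines meet on a line of $\Sp$ is also constant. This is clear if they meet on the triangle. If they meet outside it, say $u_2=b$ and $u_3=c$, then the point lies on no line of $\Sp$. Otherwise we would have $(bc)^{-1}\in A_1$, and hence $b\in A_2$, which is not the case.

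Choose the forms $g_H$ continuously along the path. The entries \eqref{eqQ} are then continuous and take finitely many values, so they are constant. Hence $\corank Q=\corank Q'$.
\endproof

\begin{rk} \label{rkcomp}
The arrangements $\A$ and $\A'$ themselves need not be related by conjugation and deformation. Take for instance the union of $r$ generic translates, under the diagonal torus, of the arrangement $(x^5-y^5)(y^5-z^5)(z^5-x^5)=0$. The group of all its triples is $(\Z^2\oplus\Z/5)^r$. The realizations of this ordered arrangement form $4^r$ connected components, and these form $4^{r-1}$ Galois orbits.
\end{rk}

\begin{ex} \label{exshapes} (The three shapes occur)
Shape (I) is given by the nets $(x^k-y^k)(y^k-z^k)(z^k-x^k)=0$. Shape (II) with $k=1$ is the Pappus net, whose $j$-th class consists of the three lines $u_i=a_j$. For shape (III), take $u$ generic and set
$$f_0=(x^2-y^2)(x^2-u^2z^2)(z-uy)^2,\qquad f_\infty=(x^2-z^2)(x^2-u^2y^2)(y-uz)^2 .$$
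A direct computation gives
$$f_0-f_\infty=(1-u^2)(z^2-y^2)(x^2-uyz)^2 .$$
Let $\A$ consist of the twelve lines contained in $f_0f_\infty(z^2-y^2)=0$. The map $f_0/f_\infty:M(\A)\to\C^*$ has a double fiber over $1$, supported on a smooth conic. By \cite{D}, this fiber produces a translated one-dimensional torus in $\V_1(\A)$. A generic point of this torus has support $\A$, and the sets $A_i$ are those in (III) with $k=1$.
\end{ex}

\section{Binomial arrangements} \label{sec:five}

\begin{thm} \label{thmB}
Let $\A$ be a binomial arrangement, and let $\A'$ be any central complex arrangement with $L(\A')\simeq L(\A)$. Then $h^1(\A,\rho)=h^1(\A',\rho)$ for all $\rho\in\T(\A)$.
\end{thm}

We fix $\rho$, with supports $\Sp\subset\A$ and $\Sp'\subset\A'$. We say that the hyperplane $x_i=cx_j$ {\it lies on} the pair $ij$. Let $n_{ij}$ be the number of hyperplanes of $\Sp$ which lie on $ij$. Let $\Gamma$ be the simple graph whose vertices are the variables occurring in $\Sp$, and whose edges are the pairs with $n_{ij}>0$. A codimension two flat of $\A$ of multiplicity at least three is of one of two kinds:

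\noindent (a) the flat $x_i=x_j=0$;

\noindent (b) the intersection of exactly three hyperplanes, lying on $ij$, $jk$ and $ik$.

We transport this terminology to $\A'$ by the lattice isomorphism. Denote by $\G_n$ the reflection arrangement of type $G(n,n,4)$, given by $\prod_{1\le i<j\le4}(x_i^n-x_j^n)=0$.

We will use the following observation. Suppose that a binomial arrangement in four variables has no coordinate hyperplane and has $n$ hyperplanes on each pair. Suppose also that any two hyperplanes on adjacent pairs meet in a flat of kind (b). Then the coefficients $c$ on each pair form a coset of $\mu_n$, and after rescaling the variables the arrangement is $\G_n$.

The next two lemmas are stated for $\A'$. In particular they apply to $\A$.

\begin{lem} \label{lemB1}
If $\Gamma$ has at least four vertices and $h^1(\Sp',\rho)\ne0$, then $\Sp$ is $\G_n$ for some $n$, up to rescaling, and there are no split hyperplanes.
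\end{lem}

\proof
Let $\eta$ and $w_p$ be given by Proposition \ref{propw} for $\Sp'$. Every hyperplane contains a flat of positive weight, so $\Gamma$ has no isolated vertex. For an edge $e$, let $v_e$ be the weight of the corresponding flat of kind (a), or $0$ if this is not a flat of $\Sp$. For a triangle $\tau$ in $\Gamma$, let $m_\tau$ be the total weight of its flats of kind (b). Put $y_{\tau,e}=m_\tau/n_e$ for the edges $e$ of $\tau$. Averaging the first identity of Proposition \ref{propw} over the hyperplanes on $e$ gives
\begin{equation} \label{eqedge}
v_e+\sum_{\tau\ni e}y_{\tau,e}=1 .
\end{equation}

If some edge $e'$ is disjoint from $e$, then $v_e=0$. Indeed, intersect the flat of $e$ with a hyperplane on $e'$. Near a generic point of this intersection, the complement has a direct factor which is a punctured disc with non-trivial monodromy. So $\eta$ vanishes there.

Suppose that $m_\tau>0$, and consider the localization of $\Sp'$ formed by the hyperplanes in the three variables of $\tau$. The class $\eta$ restricts to a non-zero class on its complement, and so the product of the $\rho_H$ over this localization is $1$. The localization is a line arrangement contained in three pencils, with no line common to all three. By subsection \ref{sec:4.2} and Proposition \ref{propinv}, the numbers $n_e$ for $e\in\tau$ are $(n,n,n)$ or $(n,n,n/2)$. The number of flats of kind (b) in $\tau$ is accordingly at most $n^2$ or $n^2/2$. In both cases the Cauchy--Schwarz inequality shows that the sum of $w_p^2$ over these flats is at least $\frac13\sum_{e\in\tau}y_{\tau,e}^2$.

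Let $t_e$ be the number of triangles containing $e$. Using \eqref{eqedge} and the same inequality, we get
\begin{equation} \label{eqineq}
1=\sum_pw_p^2\ \ge\ \sum_e\Big(v_e^2+\frac13\sum_{\tau\ni e}y_{\tau,e}^2\Big)\ \ge\ \sum_e\frac1{1+3t_e}.
\end{equation}
If $v_e=0$, then $t_e>0$ and the term of $e$ can be improved to $1/(3t_e)$.

Let $\ell$ be the number of vertices and let $\deg i$ be the degree of a vertex $i$. For both ends $i$ of $e$ we have $1+3t_e\le3\deg i-2$. So the last sum in \eqref{eqineq} is at least
$$\frac12\sum_i\frac{\deg i}{3\deg i-2}\ \ge\ \frac{\ell(\ell-1)}{2(3\ell-5)} .$$
This exceeds $1$ for $\ell\ge6$. For $\ell=5$ it forces $\Gamma$ to be complete. Then all $v_e=0$, and the improved sum is $10/9$, a contradiction. Hence $\ell=4$.

A star is excluded by \eqref{eqineq}. So there are two disjoint edges, each lying in a triangle, and $\Gamma$ is the complete graph with at most one edge removed. If an edge is removed, four of the remaining edges contribute at least $1/3$ each, which is impossible.

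Thus $\Gamma$ is complete and all $v_e=0$. In particular $\Sp$ has no coordinate hyperplane. The improved sum equals $1$, so all our inequalities are equalities. It follows that $y_{\tau,e}=1/2$ for all $\tau$ and $e$, that all the $n_e$ have a common value $n$, and that each triangle has $n^2$ flats of kind (b). Hence $\Sp$ is $\G_n$.

Finally, every binomial hyperplane is written in variables disjoint from some edge of $\Gamma$. It meets a hyperplane on that edge in a flat of multiplicity two, so it is not split.
\endproof

\begin{lem} \label{lemB2}
If $\Gamma$ has at least four vertices and the matrix $Q'$ of $(\A',\rho)$ is singular, then the core of $\rho$ in $\A$ is $\G_n$ for some $n$, up to rescaling.
\end{lem}

\proof
Let $b$ be the number of split hyperplanes, and let $b_{ij}$ be the number of those lying on $ij$. If $b<\nu_H$ for every split $H$, then $Q'$ is strictly diagonally dominant, hence invertible.

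Suppose that a split hyperplane $H$ lies on $ij$. For every $K\in\Sp$, the flat $H\cap K$ lies on a second hyperplane of $\Sp$. By the list (a), (b), every edge of $\Gamma$ meets $\{i,j\}$. Moreover, for every other vertex $k$, the hyperplane $x_k=0$ is not in $\Sp$, and $H$ pairs off the hyperplanes of $\Sp$ on $ik$ with those on $jk$. Distinct split hyperplanes on $ij$ give distinct partners to a given one. Hence
$$n_{ik}=n_{jk}\ge b_{ij},\qquad \nu_H\ge\sum_{k\ne i,j}n_{ik}\ge2b_{ij}.$$

Similarly, if $x_i=0$ is split, then $\Gamma$ is a star centered at $i$. In this case there is no other split hyperplane and $\nu_H\ge3$, so $Q'$ is invertible.

Since $Q'$ is singular, there must be split hyperplanes on two different pairs, say $ij$ and $kl$. Each pair meets every edge, and $i,j$ are joined to all the other vertices. It follows that $\Gamma$ is the $4$-cycle with diagonals $ij$ and $kl$, that all four $n_e$ have the same value $n$, and that $\Sp$ has no coordinate hyperplane. Then $\nu_H=2n\ge b_{ij}+b_{kl}=b$ for all split $H$. We conclude that $b_{ij}=b_{kl}=n$, and the core is $\G_n$.
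\endproof

The last lemma is a standard fact about Dowling geometries, compare \cite{Do}.

\begin{lem} \label{lemB3}
Let $\G'$ be an arrangement with a lattice isomorphism $L(\G')\simeq L(\G_n)$. Then, after passing to essential arrangements, this isomorphism is induced by an automorphism of $\C$ and a linear isomorphism.
\end{lem}

\proof
For $n=1$ we have the six lines joining four points in general position, and the claim is clear. Let $n\ge2$, and let $E_{ij}$ be the plane spanned by the linear forms of $\G'$ lying on $ij$. For fixed $i$, the three planes $E_{ij}$ meet pairwise in lines and span a space of dimension four. Hence they contain a common line $\C y_i$.

If $y_i$ and $y_j$ were proportional, the three pencils on a triangle $ijk$ would have collinear centers. In the affine coordinates of subsection \ref{sec:4.2}, their $n^2$ triple points would give a finite non-empty subset of $\C$ stable under a non-zero translation. This is impossible. So $E_{ij}=\langle y_i,y_j\rangle$, and the $y_i$ form a basis.

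A form lying on $ij$ does not belong to any other $E_{kl}$. The hyperplane corresponding to $x_i=\zeta x_j$ is therefore $y_i=g_{ij}(\zeta)y_j$, with $g_{ij}(\zeta)\in\C^*$ and
$$g_{ij}(\zeta)\,g_{jk}(\xi)=g_{ik}(\zeta\xi)$$
for distinct $i,j,k$. Rescale the $y_j$ so that $g_{1j}(1)=1$. Then all the $g_{ij}$ are equal to one injective homomorphism $\mu_n\to\C^*$, and this extends to an automorphism of $\C$.
\endproof

\proof (of Theorem \ref{thmB}).
By Proposition \ref{propQ} we may replace $\A$ and $\A'$ by the cores of $\rho$, which have isomorphic lattices.

Suppose that $\Gamma$ has at most three vertices. The form defining a split hyperplane is a combination of two forms from $\Sp$, so the core involves only these variables. It is thus a line arrangement contained in three pencils, and Theorem \ref{thmA} applies.

Suppose that $\Gamma$ has at least four vertices. If the core is not some $\G_n$ up to rescaling, then $h^1(\A,\rho)=h^1(\A',\rho)=0$, by Proposition \ref{propQ} and Lemmas \ref{lemB1} and \ref{lemB2}. If it is, we conclude by Lemma \ref{lemB3} and Corollary \ref{corGal}.
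\endproof

\begin{cor} \label{corM}
Let $\A$ be in Case A or in Case B, and let $L(\A')\simeq L(\A)$. Then $\V_k(\A)=\V_k(\A')$ for all $k$, and corresponding finite abelian covers of $M(\A)$ and $M(\A')$ have the same first Betti number. The Milnor fibers of $\A$ and $\A'$ have the same first Betti number and the same characteristic polynomial of the monodromy on $H^1$.
\end{cor}

\proof
The first claim restates Theorems \ref{thmA} and \ref{thmB}. The first cohomology of a finite abelian cover is the direct sum of the groups $H^1(M(\A),\LL_\rho)$, where $\rho$ runs through the characters of the deck group. The Milnor fiber is the cover with characters $(\zeta,\dots,\zeta)$, where $\zeta^{|\A|}=1$, and the summands are the eigenspaces of the monodromy.
\endproof

\end{document}
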